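\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{mydef}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{examp}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HD}{HD_{\mathcal{T}}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Half-space depth for arbitrary product measures]{Half-Space Depth for Arbitrary Product Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the points of positive half-space depth for an arbitrary sequence of independent random variables, with no moment, symmetry or smoothness assumption. The criterion follows from dimension-free bounds on the depth, no term of which can be improved in order. We also find the almost sure limit of the empirical depth for every law, with or without independence.
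\end{abstract}

\maketitle

\section{Introduction}

Tukey's half-space depth measures how central a point is by the least probability of a closed half-space containing it. In infinite dimensions this probability is often zero. Dutta, Ghosh and Chaudhuri \cite{DGC} showed that it vanishes almost everywhere for many product measures on $\ell_2$, and further results of this kind are in \cite{CC}. Kuelbs and Zinn \cite{KZ} asked at which points it is positive. For independent symmetric coordinates with variances $\sigma_k^2$, their Theorem 2 says that the point $(a_k)$ has positive depth if and only if $\sum a_k^2/\sigma_k^2<\infty$, under either of two additional sets of hypotheses. The first asks for a uniform fourth moment bound and for positive depth of all finite dimensional projections. The second asks that the coordinates be rescaled copies of one variable whose density is positive and has finite Fisher information. They treated stable and Rademacher coordinates separately, left the size of the depth in the Rademacher case open, and gave conditions under which the empirical depth is inconsistent.

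Our aim is to answer the positivity question for all independent coordinates. Theorem \ref{main} of section \ref{general} does so by means of one series. Its terms are the Cram\'er transforms of the coordinates, modified by capping the exponential at a level $\lambda$, and the depth is positive exactly when the series converges for some $\lambda$. The theorem also bounds the depth on both sides, with constants that depend neither on the laws nor on the dimension. Theorem \ref{variance} then identifies exactly the centered laws for which the square summability criterion of \cite{KZ} is correct. Theorem \ref{empirical} needs no independence. It shows that the empirical depth always converges uniformly, and that its limit is the depth of the part of the law carried by finite dimensional subspaces.

In finite dimensions the comparison of depth with the ordinary Cram\'er transform goes back to Dyer, F\"uredi and McDiarmid \cite{DFM}. Brazitikos and Chasapis \cite{BC} proved a dimension-free comparison for log-concave measures, and Pafis \cite{Paf} found the optimal one for uniform measures on convex bodies. For powers of a symmetric compactly supported law that is regular at its endpoints, Brazitikos and Pafis \cite{BP} obtained a sharp estimate on part of a small cube about the origin. No such comparison holds for general product measures, because heavy tails can make the Cram\'er transform vanish identically. Combining truncation with exponential tilting is the classical remedy, and the result closest to ours in this respect is that of Hahn and Klass \cite{HK}. They showed that the tail of a sum of arbitrary i.i.d.\ variables lies, up to constants, between a truncated exponential bound and its square. Related estimates for quantiles of independent sums are in \cite{HMS} and \cite{KN}. Depth involves all weighted sums, so identical distributions are not available to us. Our lower bound comes from applying the Efron--Stein inequality to a tilted measure, and uses no normal approximation.

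Section \ref{examples} contains applications and examples. We make the criterion explicit for symmetric laws without moments. For Rademacher coordinates we find the logarithm of the depth at every point, up to a logarithmic error whose order is optimal. We also prove a Hahn--Klass inequality for summands that are not identically distributed. Finally, we show that the gap between the two bounds of Theorem \ref{main} cannot be closed in terms of our series, and that the positivity results fail without independence.

\section{Half-space depth in infinite dimensions.}\label{general}

We use the setting of \cite{KZ}. Let $X,X_1,X_2,\ldots$ be i.i.d.\ random vectors with law $\mu$ in a real separable F-space $B$, and put $\mu_n=\frac1n\sum_{j\le n}\delta_{X_j}$. Let $t_1,t_2,\ldots$ be real Borel functions on $B$, and let $\T$ be the set of their finite linear combinations. For a finite Borel measure $\nu$ on $B$, the half-space depth of $a\in B$ is
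\[
\HD(a,\nu)=\inf_{t\in\T}\nu(x: t(x)\ge t(a)).
\]
Write $Y_k=t_k(X)-t_k(a)$, and let $\ell_0$ be the space of finitely supported sequences. Then
\[
\HD(a,\mu)=\inf_{\alpha\in\ell_0}P\Big(\sum_k\alpha_kY_k\ge0\Big).
\]
Finite families are included by taking $t_k=0$ for large $k$. For a real random variable $Y$ let $d(Y)=\min\{P(Y\ge0),P(Y\le0)\}$. When the $Y_k$ are independent it is immediate that
\begin{equation}\label{trivial}
\prod_k d(Y_k)\le \HD(a,\mu)\le\inf_k d(Y_k).
\end{equation}

\begin{mydef}
Let $Y$ be a real random variable and $2\le\lambda\le\infty$. A pair $(b,s)\in[0,\infty)\times\R$ is $\lambda$-feasible for $Y$ if
\[
\E\min(e^{b+sY},\lambda)\le1 .
\]
We put
\[
J_\lambda(Y)=\sup\{b:\ (b,s)\text{ is $\lambda$-feasible for some }s\},
\]
and
\[
I_\lambda(a)=\sum_{k\ge1}J_\lambda\big(t_k(X)-t_k(a)\big).
\]
\end{mydef}

The pair $(0,0)$ is feasible, so $J_\lambda(Y)\in[0,\infty]$. This quantity is non-increasing in $\lambda$ and does not change when $Y$ is multiplied by a non-zero constant. Without the cap we get
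\[
J_\infty(\xi-u)=\sup_s\,(su-\log\E e^{s\xi}),
\]
the Cram\'er transform of $\xi$ at $u$. From now on the letter $\lambda$ denotes a finite number.

We state three theorems, with some consequences, and prove them at the end of the section.

\begin{thm}\label{main}
Assume only that $\{t_k(X):k\ge1\}$ are independent. Then for every $a\in B$ and $\lambda\ge2$,
\begin{equation}\label{bounds}
\frac{e^{-I_\lambda(a)}}{64\,\lambda\,\big(1+I_\lambda(a)/\log\lambda\big)}\ \le\ \HD(a,\mu)\ \le\ e^{-I_\lambda(a)}+\frac{2+\log\lambda}{\lambda}.
\end{equation}
In particular, $\HD(a,\mu)>0$ if and only if
\begin{equation}\label{criterion}
I_\lambda(a)<\infty\quad\text{for some }\lambda\in[2,\infty).
\end{equation}
\end{thm}

\begin{rem}\label{square}
Let $R=\inf\{r\ge1: I_{e^r}(a)\le r\}$. If $R=\infty$ the depth is zero, and otherwise
\begin{equation}\label{Rbound}
\tfrac1{128}\,e^{-2R}\le\HD(a,\mu)\le(R+3)\,e^{-R}.
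\end{equation}
To see this, take $\lambda=e^r$ in \eqref{bounds}, with $r\downarrow R$ on the left and $r\uparrow R$ on the right. (The right side of \eqref{Rbound} exceeds one if $R=1$.) Proposition \ref{sharp} below shows that the lower bound in \eqref{bounds} is attained, up to an absolute constant, for every value of $\lambda$ and of $I_\lambda(a)$. It also shows that both terms of the upper bound are needed, and that the exponent $2$ in \eqref{Rbound} is optimal.
\end{rem}

The next theorem concerns finite variances. Its hypothesis \eqref{MZ} is the classical condition of Marcinkiewicz and Zygmund \cite{MZ}.

\begin{thm}\label{variance}
Let $\{t_k(X):k\ge1\}$ be independent with mean zero and variances $\sigma_k^2\in(0,\infty)$. If
\begin{equation}\label{MZ}
\beta=\inf_k\E|t_k(X)|/\sigma_k>0,
\end{equation}
then $\HD(a,\mu)>0$ if and only if
\begin{equation}\label{ltwo}
\sum_{k\ge1}\frac{t_k^2(a)}{\sigma_k^2}<\infty\quad\text{and}\quad d\big(t_k(X)-t_k(a)\big)>0\ \text{ for every }k.
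\end{equation}
Conversely, if $\beta=0$ and the $t_k$ are the coordinates of $B=\R^\infty$, then some point satisfying \eqref{ltwo} has depth zero.
\end{thm}

\begin{rem}
This contains Theorem 2 of \cite{KZ}. The bound $\E t_k^4(X)\le c\sigma_k^4$ gives $\beta\ge c^{-1/2}$ by H\"older's inequality, and rescaled i.i.d.\ variables satisfy \eqref{MZ} trivially. Either set of hypotheses in \cite{KZ} implies the second condition in \eqref{ltwo}. A closely related sufficient condition, without symmetry but with bounded third moments, occurs as a quantitative no-arbitrage property in \cite{CR}.
\end{rem}

For the empirical depth we drop independence. Let $\tau(x)=(t_1(x),t_2(x),\ldots)\in\R^\infty$, and let $\rho$ be the supremum of $P(\tau(X)\in W)$ over all finite dimensional subspaces $W$ of $\R^\infty$. Choose such subspaces $V_1\subseteq V_2\subseteq\cdots$ with $P(\tau(X)\in V_m)\to\rho$, and put $V=\bigcup_mV_m$. Since $P(\tau(X)\in W+V_m)\le\rho$ for all $m$,
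\begin{equation}\label{null}
P(\tau(X)\in W\setminus V)=0\quad\text{for every finite dimensional subspace }W.
\end{equation}
Let $\mu^0$ be the restriction of $\mu$ to $\tau^{-1}(V)$, not renormalized. By \eqref{null} it does not depend on the choice of the $V_m$.

\begin{thm}\label{empirical}
For every $\mu$ and every sequence $\{t_k:k\ge1\}$, with probability one,
\[
\lim_{n\to\infty}\ \sup_{a\in B}\big|\HD(a,\mu_n)-\HD(a,\mu^0)\big|=0 .
\]
Thus the empirical depth is consistent at $a$ if and only if $\HD(a,\mu)=\HD(a,\mu^0)$. If $\mu^0=0$, then for each $a\in B$, with probability one, $\HD(a,\mu_n)=0$ for all $n$.
\end{thm}

For product measures Theorems \ref{main} and \ref{empirical} leave only two possibilities.

\begin{cor}\label{dichotomy}
Let $\{t_k(X):k\ge1\}$ be independent, and put $m_k=\max_xP(t_k(X)=x)$.
\begin{enumerate}
\item[(i)] If $\sum_k(1-m_k)<\infty$, then the depth is positive $\mu$-almost everywhere, and with probability one the empirical depth converges to it uniformly on $B$.
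\item[(ii)] If $\sum_k(1-m_k)=\infty$, then the depth is zero $\mu$-almost everywhere, and at each $a\in B$ the empirical depth is almost surely zero for all $n$. Hence consistency fails precisely at the points satisfying \eqref{criterion}.
\end{enumerate}
\end{cor}

\begin{rem}
Theorem 3 of \cite{KZ} shows that the empirical depth vanishes at points with $t_k(a)/\sigma_k\to0$. It assumes centered independent variables with $\liminf_kP(t_k(X)<c_k)>0$ whenever $c_k/\sigma_k\to0$. Such variables fall under (ii). Indeed, if $m_k\to1$, then the largest atoms $c_k$ satisfy $m_k|c_k|\le\sigma_k\sqrt{1-m_k}$ and $P(t_k(X)<c_k)\to0$. That linear independence of the sample makes the empirical depth collapse was observed by Mosler and Polyakova \cite{MP} for laws vanishing on finite dimensional subspaces, and the proof of Theorem \ref{empirical} builds on their observation.
\end{rem}

\begin{rem}
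If $t$ is the pointwise limit of a sequence in $\T$, Fatou's lemma gives $\nu(x:t(x)\ge t(a))\ge\HD(a,\nu)$. Adding such limits to $\T$ therefore changes no depth. So, for a separable Banach space $B$, Theorem \ref{empirical} applies to the depth defined by all of $B^*$: take $\{t_k\}$ weak-star dense in the dual ball. Theorem \ref{main} applies to that depth whenever $X$ has independent coefficients in a Schauder basis.
\end{rem}

\subsection{Proof of Theorem \ref{main}}
The main step is the following lower bound for the tail of a likelihood ratio. We use the Efron--Stein inequality (\cite{ES}, \cite[Theorem 3.1]{BLM}) in this form. If $G$ is a bounded function of finitely many independent variables, and $G^{(k)}$ is obtained by replacing the $k$th of them by an independent copy, then
\[
\Var G\le\sum_k\E(G^{(k)}-G)_+^2 .
\]

\begin{lem}\label{key}
Let $\lambda\ge2$ and $r\ge0$. Let $f_1,\ldots,f_n$ be independent random variables with $0<f_k\le\lambda$ and $\E f_k=1$, and put $F=f_1\cdots f_n$. If $\E\min(F,\sqrt{e^rF})=\frac12$, then
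\[
P(F>e^r)\ge\frac{e^{-r}}{64\,\lambda\,(1+r/\log\lambda)} .
\]
\end{lem}

\begin{proof}
Let $Q$ be the probability measure $F\,dP$. Under $Q$ the $f_k$ are still independent, and $\E_Q\,g(f_k)=\E[f_k\,g(f_k)]$. Put
\[
A=\{F>e^r\},\qquad w=e^rP(A),\qquad G=\min(1,\sqrt{e^r/F}).
\]
The hypothesis says that $\E_QG=\frac12$. Since $G=1$ off $A$, we have $w>0$. Moreover $\E_Q[G^2;A]=w$, so $\E_Q[G;A]\le\sqrt w$ and $Q(A^c)\ge\frac12-\sqrt w$. Therefore
\begin{equation}\label{varlow}
\Var_QG=Q(A^c)+w-\tfrac14\ge\big(\tfrac12-\sqrt w\big)^2 .
\end{equation}

To bound the variance from above, replace $f_k$ by a copy $f_k'$ that is independent under $Q$. Off $A$ this cannot increase $G$, while on $A$ we have $G^{(k)}\le G\sqrt{f_k/f_k'}$. Hence
\[
(G^{(k)}-G)_+^2\le 1_A\,G^2\,\frac{(\sqrt{f_k}-\sqrt{f_k'})_+^2}{f_k'} .
\]
When we integrate over $f_k'$, the denominator cancels the density of its law under $Q$. So, with
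\[
v_k(x)=\E(\sqrt x-\sqrt{f_k})_+^2,\qquad \Gamma=\sum_kv_k(f_k),
\]
the Efron--Stein inequality gives
\begin{equation}\label{varup}
\Var_QG\le\E_Q[G^2\Gamma;A]=w\,\E[\Gamma\mid A].
\end{equation}

Next we estimate an exponential moment of $\Gamma$ under $P$. Let $h_k=\E\sqrt{f_k}$. Then $0\le v_k(f_k)\le\lambda$ and $\E v_k(f_k)=\Var\sqrt{f_k}=1-h_k^2$. Put $\kappa=(\log\lambda)/\lambda$. By convexity $e^{\kappa x}\le1+x$ on $[0,\lambda]$, so
\[
\E e^{\kappa \Gamma}\le\prod_k(2-h_k^2)\le\prod_kh_k^{-2}=(\E\sqrt F)^{-2}\le4e^r,
\]
where the last step uses $\E\sqrt{e^rF}\ge\frac12$. By Jensen's inequality,
\[
\kappa\,\E[\Gamma\mid A]\le\log\frac{\E e^{\kappa\Gamma}}{P(A)}\le2r+\log\frac4w .
\]
Together with \eqref{varlow} and \eqref{varup} this yields
\begin{equation}\label{final}
\big(\tfrac12-\sqrt w\big)^2\le\frac{\lambda w}{\log\lambda}\Big(2r+\log\frac4w\Big).
\end{equation}

Let $N=1+r/\log\lambda$, and suppose that $w<1/(64\lambda N)$. Then $\sqrt w<\frac18$, so the left side of \eqref{final} exceeds $\frac9{64}$. The right side is increasing in $w\in(0,1]$, so it is at most
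\[
\frac{2r+\log(256\lambda)+\log N}{64N\log\lambda}\le\frac{2(N-1)+9+2(N-1)}{64N}\le\frac9{64}.
\]
Here we used $\lambda\ge2$ and $\log N\le N-1$. This contradiction proves the lemma.
\end{proof}

We apply the lemma to capped exponential tilts. Let $Z_1,\ldots,Z_n$ be arbitrary independent real random variables, let $S=\sum_kZ_k$, and fix $\lambda\ge2$ and $r\ge0$. The function $(b,\theta)\mapsto\E\min(e^{b+\theta Z_k},\lambda)$ is continuous. As $b$ runs over $\R$ it increases from $0$ to $\lambda$, strictly so while it is below $\lambda$. Hence for each $\theta\ge0$ there is a unique real number $b_k(\theta)$ for which
\[
f_{k,\theta}=\min(e^{b_k(\theta)+\theta Z_k},\lambda)
\]
has mean one, and $b_k$ is continuous with $b_k(0)=0$. Put
\begin{equation}\label{tilt}
b(\theta)=\sum_kb_k(\theta),\qquad F_\theta=\prod_kf_{k,\theta},\qquad\gamma(\theta)=\E\min(F_\theta,\sqrt{e^rF_\theta}).
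\end{equation}
Then $\gamma(0)=1$, and $\gamma$ is continuous by bounded convergence.

\begin{lem}\label{sum}
If $b(\theta)\le r$ for every $\theta>0$ with $\gamma(\theta)\ge\frac12$, then
\[
P(S\ge0)\ge\frac{e^{-r}}{64\,\lambda\,(1+r/\log\lambda)} .
\]
\end{lem}

\begin{proof}
Whenever $\theta>0$ and $\gamma(\theta)\ge\frac12$, we have $F_\theta\le e^{r+\theta S}$. If $\gamma(\theta)=\frac12$ for some $\theta$, then $\{F_\theta>e^r\}\subseteq\{S>0\}$ and Lemma \ref{key} applies.

Otherwise $\gamma(\theta)>\frac12$ for all $\theta$. For $\theta>0$ and $0<\eta<1$, the Cauchy--Schwarz inequality and $\E F_\theta=1$ give
\[
\tfrac12<\eta+e^{r/2}\,\E[\sqrt{F_\theta};F_\theta>\eta]\le\eta+e^{r/2}\,P\Big(S>\frac{\log\eta-r}{\theta}\Big)^{1/2}.
\]
Letting $\theta\to\infty$ and then $\eta\to0$, we get $P(S\ge0)\ge e^{-r}/4$.
\end{proof}

\noindent{\bf Proof of the lower bound in \eqref{bounds}.}
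We may assume that $r=I_\lambda(a)$ is finite. Given $\alpha\in\ell_0$, take $Z_k=\alpha_kY_k$. Either $b_k(\theta)<0$, or the pair $(b_k(\theta),\theta\alpha_k)$ is $\lambda$-feasible for $Y_k$. In both cases $b_k(\theta)\le J_\lambda(Y_k)$. Thus $b(\theta)\le r$ for all $\theta$, and Lemma \ref{sum} gives the required bound for $P(\sum_k\alpha_kY_k\ge0)$.
\medskip

\noindent{\bf Proof of the upper bound in \eqref{bounds}.}
For $k\le n$ let $(b_k,s_k)$ be $\lambda$-feasible for $Y_k$. Put $A_k=\{e^{b_k+s_kY_k}>\lambda\}$ and $p_k=P(A_k)$. Feasibility gives $p_k\le1/\lambda$ and
\[
\E[e^{s_kY_k};A_k^c]\le e^{-b_k}(1-\lambda p_k)\le e^{-b_k-\lambda p_k}.
\]
Write $q_m=p_1+\cdots+p_m$. By the union bound, Markov's inequality and independence, for every $m\le n$,
\[
\HD(a,\mu)\le P\Big(\sum_{k\le m}s_kY_k\ge0\Big)\le q_m+\exp\Big(-\sum_{k\le m}b_k-\lambda q_m\Big).
\]
If $q_n\le(\log\lambda)/\lambda$, take $m=n$. Otherwise take the first $m$ with $q_m>(\log\lambda)/\lambda$. For this $m$ we have $q_m\le(1+\log\lambda)/\lambda$, and the exponential is at most $1/\lambda$. In either case
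\[
\HD(a,\mu)\le\exp\Big(-\sum_{k\le n}b_k\Big)+\frac{2+\log\lambda}{\lambda}.
\]
Optimizing over the $b_k$ and letting $n\to\infty$ completes the proof of \eqref{bounds}.

If \eqref{criterion} holds, the lower bound is positive for some $\lambda$. If it fails, the upper bound tends to zero as $\lambda\to\infty$. \qed

\subsection{Proof of Theorem \ref{variance}}
We first record some simple properties of $J_\lambda$, which will also be used later.

\begin{lem}\label{basic}
Let $Y$ be a real random variable and $\lambda\ge2$.
\begin{enumerate}
\item[(a)] If $b\ge0$ and $\lambda P(Y>0)+\min(e^b,\lambda)P(Y=0)<1$, then $J_\lambda(Y)\ge b$. In particular, $J_\lambda(Y)=\infty$ when $d(Y)<1/\lambda$.
\item[(b)] If $d(Y)>1/\lambda$, then $J_\lambda(Y)\le\log(1/d(Y))$.
\item[(c)] If $Y$ takes finitely many values, each with probability at least $1/\lambda$, then $J_\lambda(Y)=J_\infty(Y)$.
\end{enumerate}
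\end{lem}

\begin{proof}
The expression in (a) is the limit of $\E\min(e^{b+sY},\lambda)$ as $s\to\infty$. The second assertion of (a) follows by applying the first to $Y$ or $-Y$. For (b), feasibility implies $d(Y)\min(e^b,\lambda)\le1$. In (c), if $e^{b+sy}\ge\lambda$ at some value $y$ of $Y$, then $\E\min(e^{b+sY},\lambda)>1$. So the cap is never reached by a feasible pair.
\end{proof}

Put $\xi_k=t_k(X)/\sigma_k$ and $u_k=t_k(a)/\sigma_k$. As in Theorem 1 of \cite{KZ}, Chebyshev's inequality for $\sum_{k\le n}u_k\xi_k$ gives $\HD(a,\mu)\le1/\sum_{k\le n}u_k^2$. With \eqref{trivial}, this shows that \eqref{ltwo} is necessary.

For sufficiency we show that there are $\lambda_0$ and $C$, depending only on $\beta$, such that
\begin{equation}\label{quadratic}
J_\lambda(\xi_k-u)\le Cu^2\qquad\text{for }|u|\le\beta/8,\ \lambda\ge\lambda_0 .
\end{equation}
Under \eqref{ltwo} only finitely many $k$ have $|u_k|>\beta/8$, and for large $\lambda$ their terms in $I_\lambda(a)$ are finite by Lemma \ref{basic}(b). So \eqref{quadratic} and Theorem \ref{main} will give $\HD(a,\mu)>0$.

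Write $\xi=\xi_k$ and $p=\beta^2/16$, and note that $\beta\le1$. Since
\[
\beta/2\le\E\xi_+\le\beta/4+P(\xi\ge\beta/4)^{1/2},
\]
we have $P(\xi\ge\beta/4)\ge p$, and likewise $P(\xi\le-\beta/4)\ge p$. Let $\lambda>1/p$, and let $(b,s)$ be $\lambda$-feasible for $\xi-u$. Put $Z=b+s(\xi-u)$ and $z=b+|s|\beta/8$. Then $P(Z\ge z)\ge p$, so feasibility forces $z\le K$, where $K=\log(1/p)>1$. It follows that
\[
\E\min(Z_+,1)^2\ge pz^2/K^2,\qquad \E Z^2=(b-su)^2+s^2\le65z^2/\beta^2 .
\]
For all real $x$,
\[
\min(e^x,\lambda)\ge1+x+\tfrac12\min(x_+,1)^2-\frac{x^2}{4(\lambda-2)},
\]
because $e^x\ge1+x+x_+^2/2$ and $x-x^2/(4(\lambda-2))\le\lambda-2$. Putting $x=Z$ and taking expectations, we get
\[
0\ge b-su+z^2\Big(\frac p{2K^2}-\frac{65}{4\beta^2(\lambda-2)}\Big).
\]
For $\lambda\ge\lambda_0(\beta)$ the bracket is at least $p/(4K^2)$. Hence $b\le su-cs^2\le u^2/(4c)$ with $c=p\beta^2/(256K^2)$, which proves \eqref{quadratic}.

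Finally suppose that $\beta=0$. Choose $k_1<k_2<\cdots$ with $\E|\xi_{k_j}|\le4^{-j}$. Since $\E\xi_{k_j}^2=1$, there are signs $\varepsilon_j$ with $P(\varepsilon_j\xi_{k_j}\ge1)>0$. Define $a$ by $u_{k_j}=\varepsilon_j2^{-j}$ and $u_k=0$ for the other $k$. The $\xi_k$ are centered, so \eqref{ltwo} holds. But $d(\xi_{k_j}-u_{k_j})\le2^{-j}$ by Markov's inequality, and the depth is zero by \eqref{trivial}. \qed

\subsection{Proof of Theorem \ref{empirical}}
Let $x_j=\tau(X_j)$, and let $\mu_n^0$ be the restriction of $\mu_n$ to $\tau^{-1}(V)$. By \eqref{null}, $P(\tau(X)\in(V+W)\setminus V)=0$ for every finite dimensional $W$. Conditioning on $x_1,\ldots,x_{j-1}$ for each $j$, we see that with probability one those $x_j$ which lie outside $V$ are linearly independent modulo $V$. We claim that on this event, for all $a$ and $n$,
\begin{equation}\label{sandwich}
\HD(a,\mu_n^0)\le\HD(a,\mu_n)\le\HD(a,\mu_n^0)+\frac1n .
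\end{equation}

The first inequality is clear. For the second let $u=\tau(a)$. Passing to the quotient by one more vector lowers the rank by at most one. So, after discarding at most one element of $\{j\le n:x_j\notin V\}$, we are left with a set $M$ such that $\{x_j:j\in M\}$ is linearly independent modulo $V+\R u$. Let $L$ be the span of $u,x_1,\ldots,x_n$. Given $\alpha\in\ell_0$, there is a linear functional $\phi$ on $L$ that agrees with $\langle\alpha,\cdot\rangle$ on $L\cap(V+\R u)$ and has $\phi(x_j)=\phi(u)-1$ for $j\in M$. The coordinates separate the points of the finite dimensional space $L$, so they span its dual, and $\phi=\langle\alpha',\cdot\rangle$ for some $\alpha'\in\ell_0$. The half-space at $u$ defined by $\alpha'$ contains the same sample points of $V$ as the one defined by $\alpha$, and at most one other sample point. This proves \eqref{sandwich}.

The strong law of large numbers holds uniformly over the closed half-spaces of a finite dimensional space, for every distribution \cite{VC}. Apply this in $V_m$, and apply the ordinary strong law to $V\setminus V_m$. With probability one, for all $m$,
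\[
\limsup_{n\to\infty}\ \sup_{a\in B}\big|\HD(a,\mu_n^0)-\HD(a,\mu^0)\big|\le2P(\tau(X)\in V\setminus V_m).
\]
The right side tends to zero as $m\to\infty$, and with \eqref{sandwich} this gives the uniform convergence.

Now let $\mu^0=0$ and fix $a$. Every finite dimensional subspace is null for $\tau(X)$. Hence almost surely no $x_j$ lies in the span of $u,x_1,\ldots,x_{j-1}$. For each $n$ there is then an $\alpha\in\ell_0$ with $\langle\alpha,u\rangle=0$ and $\langle\alpha,x_j\rangle=-1$ for $j\le n$. So $\HD(a,\mu_n)=0$. \qed

\subsection{Proof of Corollary \ref{dichotomy}}
(i) Choose $c_k$ with $P(t_k(X)=c_k)=m_k$. By the Borel--Cantelli lemma $\tau(X)\in(c_k)+\ell_0$ almost surely. This set lies in an increasing union of finite dimensional subspaces, so $\mu^0=\mu$ and Theorem \ref{empirical} gives uniform consistency. For $\mu$-almost every $a$ we have $d(Y_k)>0$ for all $k$ and $d(Y_k)\ge m_k$ for all large $k$. The depth of such a point is positive by \eqref{trivial}.

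(ii) The points of a finite dimensional subspace $W$ are determined by their coordinates in some finite set $M$. Conditioning on these coordinates gives $P(\tau(X)\in W)\le\prod_{k\notin M}m_k=0$. Thus $\mu^0=0$, and the assertions about the empirical depth follow from Theorems \ref{main} and \ref{empirical}.

It remains to show that the depth vanishes almost everywhere. Fix $\lambda\ge2$ and $k$, and write $\xi=t_k(X)$. We claim that there is a half-line $H_k$ with
\[
P(\xi\in H_k)\ge\frac{1-m_k}{4\lambda}\qquad\text{and}\qquad J_\lambda(\xi-u)\ge\log\tfrac43\ \text{ for }u\in H_k .
\]
Let $c$ be a median of $\xi$. Changing signs if necessary, we may assume that $(1-m_k)/2\le P(\xi>c)\le\frac12$. If $P(\xi>c)<1/\lambda$, then $H_k=(c,\infty)$ works by Lemma \ref{basic}(a). Otherwise choose $q$ with $P(\xi>q)\le1/(4\lambda)\le P(\xi\ge q)$, and let $H_k=[q,\infty)$. Then $q>c$, so for $u\ge q$,
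\[
\lambda P(\xi>u)+\tfrac43P(\xi=u)\le\tfrac14+\tfrac23<1,
\]
and Lemma \ref{basic}(a) again proves the claim.

By the second Borel--Cantelli lemma, $\mu$-almost every $a$ has $I_\lambda(a)=\infty$ for all integers $\lambda\ge2$, hence for all $\lambda$. By Theorem \ref{main} its depth is zero. \qed

\section{Examples and explicit estimates of the depth}\label{examples}

\subsection{Symmetric variables without moments.}
For symmetric laws, \eqref{criterion} can be restated in terms of truncated second moments. For $C>0$ put
\begin{align*}
\varphi_k(s)&=\E\min(1,s^2t_k^2(X)),\\
\Psi_{k,C}(u)&=\sup\{s|u|-C\varphi_k(s):\ s\ge0,\ s|u|\le1\}.
\end{align*}

\begin{prop}\label{symmetric}
Let $\{t_k(X):k\ge1\}$ be independent and symmetric. Then $\HD(a,\mu)>0$ if and only if
\[
\inf_kP\big(t_k(X)\ge|t_k(a)|\big)>0\quad\text{and}\quad\sum_k\Psi_{k,C}(t_k(a))<\infty\ \text{ for some }C.
\]
\end{prop}

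\begin{proof}
We drop the index $k$, and write $\xi=t_k(X)$ and $u=t_k(a)$. By symmetry we may take $u\ge0$, and then $d(\xi-u)=P(\xi\ge u)$.

Suppose that the depth is positive. The first condition follows from \eqref{trivial}. By Theorem \ref{main}, the second will follow from $\Psi_{2\lambda}(u)\le J_\lambda(\xi-u)$. To prove this, let $s\ge0$ and $su\le1$, put $x=2\lambda\varphi(s)$, and suppose that $b=su-x>0$. Then $0\le x\le1$. By symmetry and the inequality $\cosh y\le1+y^2$ for $|y|\le1$,
\begin{align*}
\E\min(e^{s\xi-x},\lambda)&\le e^{-x}\,\E[\cosh(s\xi);|s\xi|\le1]+\lambda P(|s\xi|>1)\\
&\le e^{-x}+\lambda\varphi(s)=e^{-x}+x/2\le1 .
\end{align*}
So $(b,s)$ is $\lambda$-feasible for $\xi-u$, as required.

Conversely, assume the two conditions, and let $\delta$ be the infimum in the first. Fix $\lambda>\max(4,1/\delta,64C^2)$. Every term of $I_\lambda(a)$ is finite by Lemma \ref{basic}(b). Let $(b,s)$ be $\lambda$-feasible for $\xi-u$ with $b>0$, and put $x=su-b$. By symmetry $\E g(s\xi)\le1$, where
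\[
g(y)=\tfrac12\min(e^{y-x},\lambda)+\tfrac12\min(e^{-y-x},\lambda)\ge\min(e^{-x}\cosh y,\lambda/2).
\]
If $x<0$ then $g>1$ everywhere. So $x\ge0$, and therefore $s,u>0$.

If $su\le1$, then $x\le1$ and $g(y)\ge1-x+\frac18\min(y^2,\lambda)$. Hence $x\ge\frac\lambda8\varphi(s/\sqrt\lambda)$, and
\[
b\le\sqrt\lambda\,\Big(\frac{s}{\sqrt\lambda}\,u-\frac{\sqrt\lambda}8\,\varphi\Big(\frac s{\sqrt\lambda}\Big)\Big)\le\sqrt\lambda\,\Psi_C(u).
\]
If $su>1$, then on $\{\xi\ge u\}$ we have $e^{b+s(\xi-u)}\ge e^{\xi/u-1}\ge\frac23(\xi/u)^2$. Feasibility and symmetry give $\E\min(\xi^2/u^2,\lambda)\le1+2\cdot\frac32=4$. Evaluating the supremum that defines $\Psi_C$ at $1/(u\sqrt\lambda)$, we obtain
\[
\Psi_C(u)\ge\frac1{\sqrt\lambda}-\frac{4C}\lambda\ge\frac1{2\sqrt\lambda}.
\]
This can happen for only finitely many $k$. For all other $k$ we have shown that $J_\lambda(\xi-u)\le\sqrt\lambda\,\Psi_C(u)$. Thus $I_\lambda(a)<\infty$.
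\end{proof}

\begin{examp}
Let the $t_k(X)$ be i.i.d.\ and symmetric, with $P(|t_1(X)|>x)\asymp x^{-p}$ for $x\ge1$, where $0<p\le2$. Put $u_k=t_k(a)$. The first condition of Proposition \ref{symmetric} says that $(u_k)$ is bounded. For large $C$ only $s\le1$ matters in the definition of $\Psi_C$. There $\varphi(s)\asymp s^p$ if $p<2$, and $\varphi(s)\asymp s^2\log(e/s)$ if $p=2$. So the depth is positive exactly when
\[
\sup_k|u_k|<\infty,\qquad\sum_k|u_k|^{p/(p-1)}<\infty,\qquad\sum_k\frac{u_k^2}{\log(e+1/|u_k|)}<\infty,
\]
in the cases $p\le1$, $1<p<2$ and $p=2$ respectively. For stable laws with $p<2$ this agrees with Proposition 1 of \cite{KZ}.
\end{examp}

\subsection{Rademacher and other finitely valued variables.}
Here the cap plays no role, and the depth is governed by the ordinary Cram\'er transform $\Lambda^*(a)=I_\infty(a)$.

\begin{prop}\label{finite}
Let $0<p\le\frac12$. Suppose that the $t_k(X)$ are independent and that each takes finitely many values, all with probability at least $p$. Then for every $a\in B$,
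\[
\frac{p\,e^{-\Lambda^*(a)}}{64\,(1+\Lambda^*(a)/\log(1/p))}\le\HD(a,\mu)\le e^{-\Lambda^*(a)}.
\]
In particular, for Rademacher variables,
\begin{equation}\label{rad}
\frac{e^{-\Lambda^*(a)}}{185\,(1+\Lambda^*(a))}\le\HD(a,\mu)\le e^{-\Lambda^*(a)}.
\end{equation}
In this case $\Lambda^*(a)=\sum_kh(t_k(a))$, where $h(u)=\infty$ for $|u|>1$ and
\[
h(u)=\frac{1+u}2\log(1+u)+\frac{1-u}2\log(1-u)\qquad\text{for }|u|\le1 .
\]
\end{prop}

\begin{proof}
By Lemma \ref{basic}(c), $I_\lambda(a)=\Lambda^*(a)$ for all $\lambda\ge1/p$. Take $\lambda=1/p$ on the left of \eqref{bounds} and let $\lambda\to\infty$ on the right. For \eqref{rad}, note that $128/\log2<185$ and that $h$ is the Legendre transform of $\log\cosh$.
\end{proof}

\begin{rem}
Since $u^2/2\le h(u)\le u^2$ on $[-1,1]$, \eqref{rad} recovers the positivity set found in Proposition 3 of \cite{KZ}, and it estimates the depth at every point of that set. In dimension $n$, Theorem 2.2 of \cite{BP} gives the lower bound $ce^{-\Lambda^*(a)}/\sqrt n$ when all coordinates of $a$ are small and $\Lambda^*(a)\asymp n$. In that region it is better than \eqref{rad}. On the whole cube, however, the linear factor in \eqref{rad} is necessary, as Remark \ref{radsharp} shows.
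\end{rem}

\subsection{Tails of sums of arbitrary independent variables.}
Hahn and Klass \cite{HK} proved an inequality of the following form for i.i.d.\ summands, with a specific choice of truncation, and showed by examples that both sides can be attained. Lemma \ref{sum} allows the summands to have different laws.

\begin{prop}\label{tails}
Let $Z_1,\ldots,Z_n$ be independent real random variables, and put
\[
U=\inf\Big\{\sum_kP(Z_k>z_k)+\prod_k\E e^{\theta\min(Z_k,z_k)}:\ \theta>0,\ z_1,\ldots,z_n\in\R\Big\}.
\]
Then
\[
\frac{U^2}{12800}\le P(Z_1+\cdots+Z_n\ge0)\le U .
\]
\end{prop}

\begin{proof}
The upper bound follows from the union bound and Markov's inequality. Letting $\theta\to0$ and then $z_k\to\infty$ shows that $U\le1$. Assume $U>0$, and use the notation \eqref{tilt} with $\lambda=10/U$ and $r=\log\lambda$. Lemma \ref{sum} gives the lower bound $1/(128\lambda^2)=U^2/12800$ once its hypothesis is checked.

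Suppose, on the contrary, that $\theta>0$, $\gamma(\theta)\ge\frac12$ and $b(\theta)>r$. With $z_k=(r-b_k(\theta))/\theta$ we have $f_{k,\theta}=e^{b_k(\theta)+\theta\min(Z_k,z_k)}$, so
\[
\prod_k\E e^{\theta\min(Z_k,z_k)}=e^{-b(\theta)}<1/\lambda .
\]
Put $\epsilon=1/r\le1/\log10<\frac12$. The function $(1-\epsilon)x+\epsilon-x^{1-\epsilon}$ is non-negative for $x>0$, and at $x=\lambda$ it is at least $(1-\epsilon-e^{-1})\lambda\ge0.19\lambda$. Hence $\E f_{k,\theta}^{1-\epsilon}\le1-0.19\lambda P(Z_k>z_k)$. Also $\min(1,\sqrt y)\le y^\epsilon$ for $y>0$. Taking $y=e^r/F_\theta$, we get
\[
\tfrac12\le\gamma(\theta)\le e\,\E F_\theta^{1-\epsilon}\le\exp\Big(1-0.19\lambda\sum_kP(Z_k>z_k)\Big).
\]
Therefore $\sum_kP(Z_k>z_k)<9/\lambda$. Thus $U<10/\lambda=U$, a contradiction.
\end{proof}

\subsection{Sharpness of the bounds.}
In this subsection a \emph{system} is a finite family of independent variables $Y_k$. We write $D$ for the depth of the origin with respect to their joint law, and $I_\lambda=\sum_kJ_\lambda(Y_k)$.

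\begin{prop}\label{sharp}
\leavevmode
\begin{enumerate}
\item[(a)] For every $\lambda\ge2$ and $I\ge0$ there are two systems with $I_\lambda=I$. The first has $D=e^{-I}$, and the second has
\[
D\le\frac{4e^{-I}}{\lambda(1+I/\log\lambda)} .
\]
\item[(b)] For every $\lambda\ge2$ there is a system with $I_\lambda\ge\lambda$ and $D\ge c(\log\lambda)/\lambda$, where $c>0$ is an absolute constant.
\item[(c)] For every $p\in(0,\frac12)$ there are two systems with the same function $\lambda\mapsto I_\lambda$ whose depths are $p$ and $p^2$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Say that $Y$ has type $x$ if $P(Y=0)=e^{-x}$ and $P(Y=-1)=1-e^{-x}$. For $0\le x<\log2$, parts (a) and (b) of Lemma \ref{basic} give $J_\lambda(Y)=x$. Finitely many such variables, with types adding up to $I$, form the first system.

For the second let $p=1/\lambda$ and $n=\lfloor1+I/\log\lambda\rfloor$. Let $\zeta_1,\ldots,\zeta_n$ be independent Bernoulli variables with mean $p$, and put $Y_k=\zeta_k-1+\eta$, where $0<\eta<1/n$. By Lemma \ref{basic}(c), their contribution to $I_\lambda$ is
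\[
I'=n\Big((1-\eta)\log\frac{1-\eta}p+\eta\log\frac\eta{1-p}\Big).
\]
If $n=1$, take $\eta=1-p$, so that $I'=0$. If $n\ge2$, then as $\eta\uparrow1/n$,
\[
e^{-I'}\to np^{n-1}(1-p)(1-1/n)^{-(n-1)}\ge np^{n-1}.
\]
In both cases we can choose $\eta$ so that
\begin{equation}\label{eta}
e^{-I'}\ge np^{n-1}/2\quad\text{and}\quad I'\le(n-1)\log\lambda\le I .
\end{equation}
Adjoin variables whose types are less than $\log 2$ and add up to $I-I'$. Since $n\eta<1$, the sum of all the variables is non-negative only if each takes its largest value. Hence $D\le p^ne^{I'-I}\le2e^{-I}/(\lambda n)$, and $2n\ge1+I/\log\lambda$.

(b) Let $n=\lceil20\lambda\rceil$. Let $Y_1,\ldots,Y_n$ be i.i.d., taking the values $1$, $n^2$, $-n^2$ with probabilities $\frac14$, $\frac1n$, $\frac1n$, and the value $-1$ otherwise. The pair $b=\frac1{20}$, $s=\frac12\log3$ is $\lambda$-feasible, since $e^{1/20}\sqrt3/2+\lambda/n<1$. So $I_\lambda\ge n/20\ge\lambda$.

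Put $m=\lfloor\frac14\log_2n\rfloor\ge1$, and consider weights with $|\alpha_1|\ge\cdots\ge|\alpha_n|$. If $|\alpha_m|\le|\alpha_1|/n$, then $\sum_k\alpha_kY_k\ge0$ as soon as all $|Y_k|=1$ and $\alpha_kY_k\ge0$ for $k\le m$. This has probability at least $4^{-m}(1-2/n)^n\ge n^{-1/2}(1-2/n)^n$. If $|\alpha_m|>|\alpha_1|/n$, the sum is positive when $\alpha_kY_k=n^2|\alpha_k|$ for one $k\le m$ and $|Y_j|=1$ for all $j\ne k$. This has probability $(m/n)(1-2/n)^{n-1}$. Both bounds are at least $c(\log\lambda)/\lambda$.

(c) Let $Y_1$ have type $\log(1/p)$, and let $Y_2=\zeta-p$, where $\zeta$ is Bernoulli with mean $p$. By Lemma \ref{basic}, $J_\lambda(Y_1)=\infty$ for $\lambda<1/p$, and $J_\lambda(Y_2)=0$ for $\lambda\ge1/p$. So the systems $\{Y_1\}$ and $\{Y_1,Y_2\}$ have the same $I_\lambda$ for every $\lambda$. Their depths are $p$ and $p^2$, by \eqref{trivial} and the identity $P(Y_1+Y_2\ge0)=p^2$.
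\end{proof}

\begin{rem}\label{radsharp}
For Rademacher variables let $t_k(a)=1-2\eta$ for $k\le n$ and $t_k(a)=0$ for $k>n$, with $\eta$ as in \eqref{eta} for $p=\frac12$. Then $\Lambda^*(a)=I'\le n-1$, and
\[
\HD(a,\mu)\le2^{-n}\le\frac{e^{-\Lambda^*(a)}}{n}\le\frac{e^{-\Lambda^*(a)}}{1+\Lambda^*(a)} .
\]
Here $\Lambda^*(a)\to\infty$ as $n\to\infty$. So only the constant on the left of \eqref{rad} can be improved.
\end{rem}

\subsection{Two examples without independence.}
In both examples $B=\R^\infty$ and the $t_k$ are the coordinates. The first shows that under pairwise independence the marginal laws do not decide whether the depth is positive.

\begin{examp}
Let $\varepsilon_1,\varepsilon_2,\ldots$ be independent signs, and let the coordinates of $X$ be the products $\prod_{i\in A}\varepsilon_i$ over the finite non-empty sets $A$. They are pairwise independent Rademacher variables. The sum of those with $A\subseteq\{1,\ldots,n\}$ equals $\prod_{i\le n}(1+\varepsilon_i)-1$, which is non-negative with probability $2^{-n}$. So the origin has depth zero, whereas for independent signs its depth is $\frac12$.
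\end{examp}

The second shows that the alternative of Corollary \ref{dichotomy} fails for uncorrelated coordinates.

\begin{examp}
Let $\nu_j$ be the product over $k\ge1$ of the laws $N(0,e^{-k/j})$, and let $\mu=\sum_{j\ge1}2^{-j}\nu_j$. For $\nu_j$-almost every $a$ the series $\sum_ka_k^2e^{k/(j+1)}$ converges, because its expectation is finite. By Theorem \ref{variance},
\[
\HD(a,\mu)\ge2^{-j-1}\HD(a,\nu_{j+1})>0 .
\]
Thus the depth is positive $\mu$-almost everywhere. On the other hand each $\nu_j$ vanishes on finite dimensional subspaces, so $\mu^0=0$. By Theorem \ref{empirical}, the empirical depth is inconsistent at $\mu$-almost every point.
\end{examp}

\end{document}
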